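\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{sat}{Theorem}[section]
\newtheorem{lem}[sat]{Lemma}
\newtheorem{prop}[sat]{Proposition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{remark}
\newtheorem*{bem}{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BC}{\mathbb C}
\newcommand{\bs}{\backslash}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

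\begin{document}

\title[]{Periodic maximal flats are too expensive to push away}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, free of arithmeticity and reduction theory, of the theorem of Pettet and Souto that a finite volume locally symmetric manifold has a compact subset which no periodic maximal flat can escape by a homotopy.
\end{abstract}
\maketitle

\section{Introduction}
A map into a manifold is called {\em peripheral} if each compact subset of the manifold is missed by some homotopic map. The manifolds of this note are {\em locally symmetric}: they are complete, and their universal cover $S$ is a non-positively curved symmetric space with no euclidean factor. We write $r$ for the rank of $S$. A {\em periodic maximal flat} is a totally geodesic isometric immersion of a closed connected flat manifold of dimension $r$.

Assume that the volume is finite. For $r=1$ the periodic maximal flats are the closed geodesics, and these cannot be moved into a cusp. In higher rank closed geodesics can be peripheral; in a finite manifold cover of $\SL_3\BZ\bs\SL_3\BR/\SO_3$ all of them are. Pettet and Souto \cite{PS} showed that what persists is the statement about maximal flats:

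\begin{sat}[Pettet--Souto]\label{main}
Every locally symmetric manifold $M$ of finite volume has a compact subset which meets the image of each map homotopic to a periodic maximal flat. In particular, such flats are never peripheral.
\end{sat}

The original proof uses the arithmeticity theorem of Margulis to split a finite cover of $M$ into arithmetic and rank one factors. The Borel--Serre compactification \cite{BS} then turns a peripheral flat into an equivariant map to a rational Tits building. The theory of algebraic groups bounds the ranks of the stabilizers of simplices, and a covering theorem of McMullen \cite{McMullen} gives a contradiction. Avramidi \cite[Section 2]{Avramidi} replaced this last step by a computation in equivariant homology. His is the simplest proof we know of, and it retains all the other steps. For arithmetic lattices, Solan and Tamam \cite{ST} have extended the theorem to flats which are not periodic, using rational parabolic subgroups and a more general covering theorem.

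Our proof needs none of these tools, and it treats all lattices at once. From the theory of discrete groups it takes the Zassenhaus lemma and the Kazhdan--Margulis theorem on unipotent elements. Let $G$ be the identity component of $\Isom(S)$ and $\Gamma\subset G$ a discrete subgroup. Say that $y\in S$ is {\em thin} if some non-trivial unipotent element of $\Gamma$ is close to the identity as seen from $y$; the precise definition is in section \ref{sec:tools}. For a lattice, Kazhdan and Margulis tell us that all points outside the preimage of a compact subset of $\Gamma\bs S$ are thin. Theorem \ref{main} thus reduces to a statement in which the volume of $\Gamma\bs S$ plays no role:

\begin{sat}\label{discrete}
Let $\Gamma\subset G$ be discrete, $F\subset S$ a maximal flat, and $\Phi\subset\Gamma$ a subgroup which preserves $F$ and acts on it freely, cocompactly and by translations. Then the image of every continuous $\Phi$-equivariant map $F\to S$ contains a point which is not thin.
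\end{sat}

The idea is to compare two growth rates. Consider the torus $T=\Phi\bs F$ inside $\Phi\bs S$. A homotopic torus at distance $D$ from $T$ must be exponentially large in $D$, just as a curve at distance $D$ from the core of a hyperbolic annulus must be exponentially long. On the other hand, a torus consisting of thin points can be moved to distance $D$ while being stretched only linearly in $D$: send finitely many points along rays which shrink the unipotent elements, and interpolate by centers of mass. For large $D$ these two facts are incompatible.

Both halves have precedents. The first is a periodic version of the exponential filling estimates of Brady--Farb \cite{BF} and Leuzinger \cite{Leuzinger}. Its mechanism, that regular geodesics contract volumes of dimension $r+1$, is also used by Hindawi \cite{Hindawi}. Pushing a complex along rays on which short loops shrink is the starting point of the work of Avramidi and Nguyen Phan \cite{ANP}, who go on to bound the dimension of the resulting subset of the Tits boundary. What we add is the observation that a crude Lipschitz bound, set against the exponential estimate, makes any such dimension count unnecessary.
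\medskip

Section \ref{sec:tools} collects the classical facts we need. The exponential bound is proved in section \ref{sec:far} and the linear one in section \ref{sec:push}. In section \ref{sec:proof} we combine them, and section \ref{sec:final} contains some comments.

\section{Borrowed tools}\label{sec:tools}
In this section we fix notation and state the results that we take from the literature. General references are \cite{Eberlein} for symmetric spaces and \cite{Rag} for discrete subgroups.

\subsection{Symmetric spaces}
The group $G$ has finite index in $\Isom(S)$. It is semisimple, with trivial center and no compact factors. Fix $o\in S$, with stabilizer $K\subset G$ and Cartan decomposition $\fg=\fk\oplus\fp$. The geodesics of $S$ are the curves $s\mapsto ge^{sZ}o$ with $g\in G$ and $Z\in\fp$. Through the adjoint representation we regard $G$ as a closed group of matrices of determinant $1$, in a basis for which the elements of $K$ are orthogonal and those of $\fp$ are symmetric. The word {\em unipotent} refers to this representation, and $\Vert B\Vert^2$ is the sum of the squares of the entries of a matrix $B$.

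Fix an Iwasawa decomposition $G=NAK$. The group $NA$, with Lie algebra $\fa\oplus\fn$, acts simply transitively on $S$. We have $\dim\fa=r$, and the maximal flats are the $G$-translates of $Ao$. Choose $H\in\fa$ in the open positive Weyl chamber so that $s\mapsto e^{sH}o$ has unit speed. Then $\ad H$ vanishes on $\fa$ and is diagonalizable with positive eigenvalues on $\fn$. Let $\kappa>0$ be the least of these. Since $N=\exp\fn$, we have
\begin{equation}\label{contract}
\Vert e^{-tH}ne^{tH}-\Id\Vert=O(e^{-\kappa t})\qquad(t\ge0),
\end{equation}
uniformly for $n$ in a compact subset of $N$. We will also use that every subgroup of $G$ consisting of unipotent elements is conjugate into $N$. (Apply \cite[Proposition 1]{AB}, a result going back to Mostow and Vinberg, to its Zariski closure, which is a connected unipotent group.)

\subsection{Thin points}
For $\gamma\in G$ and $y=go\in S$ put
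$$|\gamma|_y=\Vert g^{-1}\gamma g-\Id\Vert.$$
This does not depend on the choice of $g$, and $|\eta\gamma\eta^{-1}|_{\eta y}=|\gamma|_y$ for all $\eta\in G$.

\begin{lem}\label{size}
The following hold, with a constant $b>0$ depending only on $S$.
\begin{enumerate}
\item The sublevel sets of $y\mapsto|\gamma|_y$ are closed and convex.
\item $|\gamma|_z\le e^{b\,d(y,z)}|\gamma|_y$ for all $\gamma\in G$ and $y,z\in S$.
\item If $\Gamma\subset G$ is discrete and $Y\subset S$ is compact, then only finitely many $\gamma\in\Gamma$ satisfy $|\gamma|_y\le1$ for some $y\in Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $c(s)=ge^{sZ}o$ be a unit speed geodesic. Write $g^{-1}\gamma g-\Id=(B_{jk})$ in an orthonormal eigenbasis of $Z$, with eigenvalues $z_j$. Then
$$|\gamma|_{c(s)}^2=\sum_{j,k}B_{jk}^2\,e^{2s(z_k-z_j)}.$$
This is convex in $s$, and the $z_j$ are bounded in terms of $S$, which gives (1) and (2). By (2), the elements in (3) form a bounded set of matrices.
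\end{proof}

\begin{named}{Zassenhaus lemma}[{\cite[Theorem 8.16]{Rag}}]
There is $\epsilon\in(0,1)$ such that, for any discrete subgroup $\Gamma\subset G$, the set $\{\gamma\in\Gamma:\Vert\gamma-\Id\Vert\le\epsilon\}$ lies in a connected nilpotent Lie subgroup of $G$.
\end{named}

Fix this $\epsilon$. Given a discrete subgroup $\Gamma\subset G$ and $y\in S$, let
$$\Sigma(y)=\{\gamma\in\Gamma:\ \gamma\neq\Id,\ \gamma\text{ is unipotent},\ |\gamma|_y\le\epsilon\}.$$
We call $y$ {\em thin} if $\Sigma(y)\neq\emptyset$. Note that $\Sigma(\eta y)=\eta\Sigma(y)\eta^{-1}$ for $\eta\in\Gamma$.

\begin{lem}\label{sigma}
The set $\Sigma(y)$ is finite and lies in a conjugate of $N$. For all $z$ close enough to $y$ we have $\Sigma(z)\subset\Sigma(y)$.
\end{lem}
\begin{proof}
Finiteness and the last claim follow from Lemma \ref{size}(3), because $|\gamma|_y>\epsilon$ is an open condition on $y$. Write $y=go$. The Zassenhaus lemma for $g^{-1}\Gamma g$ places $\Sigma(y)$ in a connected nilpotent group, which by Lie's theorem can be made triangular over $\BC$. Hence the group generated by $\Sigma(y)$ consists of unipotent elements, and so it is conjugate into $N$.
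\end{proof}

The next result comes from \cite{KM}; see \cite[Chapter XI]{Rag} for a detailed account.

\begin{named}{Kazhdan--Margulis theorem}
Let $\Gamma\subset G$ be a lattice and $W\subset G$ a neighborhood of the identity. For all $\Gamma g$ outside some compact subset of $\Gamma\bs G$, the set $g^{-1}\Gamma g\cap W$ contains a non-trivial unipotent element.
\end{named}

\subsection{Centers of mass}
We recall the center of mass of Cartan and Karcher \cite{Karcher}. Let $(\lambda_i)$ be a smooth, locally finite partition of unity on a euclidean space $F$, and let $(p_i)$ be points of $S$. Call $i$ {\em active} at $x\in F$ if $\lambda_i(x)>0$. As $S$ is simply connected and non-positively curved, the function
$$E_x(y)=\frac12\sum_i\lambda_i(x)\,d(y,p_i)^2$$
is smooth and satisfies $\Hess E_x\ge\Id$. It therefore has a unique minimum point $h(x)$.

\begin{lem}\label{center}
The point $h(x)$ lies in every closed convex set containing all $p_i$ with $i$ active at $x$. The map $h:F\to S$ is smooth, and
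$$\Vert dh_x\Vert\le\sum_{i\text{ active at }x}\Vert (d\lambda_i)_x\Vert\,d(h(x),p_i).$$
\end{lem}
\begin{proof}
The nearest point projection to such a convex set does not increase $E_x$, so it fixes $h(x)$. The point $y=h(x)$ is the solution of $\sum_i\lambda_i(x)\exp_y^{-1}(p_i)=0$. By the implicit function theorem $h$ is smooth, with
$$\Hess E_x\,(dh_x(v))=\sum_i(d\lambda_i)_x(v)\,\exp_{h(x)}^{-1}(p_i).$$
If $i$ is not active at $x$, then $\lambda_i$ has a minimum at $x$ and $(d\lambda_i)_x=0$. The estimate now follows from $\Hess E_x\ge\Id$.
\end{proof}

\section{Distant tori are exponentially large}\label{sec:far}
In this section and the next, $\Gamma$, $F$ and $\Phi$ are as in Theorem \ref{discrete}. After conjugating $\Gamma$ we may assume that $F=Ao$.

\begin{prop}\label{far}
There is $c>0$ such that, if $h:F\to S$ is smooth, $\Phi$-equivariant and $L$-Lipschitz, and $D=d(h(F),F)\ge1$, then
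$$L^r\ge c\,e^{\kappa D}.$$
\end{prop}
\begin{proof}
Define a flow on $S$ by $\varphi_s(po)=pe^{sH}o$ for $p\in NA$. Its orbits are unit speed geodesics. For $n\in N$ and $a\in A$ we have by \eqref{contract} that
$$d(\varphi_s(nao),ae^{sH}o)=d\big(e^{-sH}(a^{-1}na)e^{sH}o,\,o\big)\longrightarrow0\qquad(s\to\infty),$$
uniformly on compact sets. So the flow brings compact sets arbitrarily close to $F$. We also see that it moves each point along the ray asymptotic to $s\mapsto e^{sH}o$. The group $\Phi$ takes this last ray to parallel ones, and hence commutes with the flow.

Identify $S$ with $NA$, which then carries a left invariant metric. The map $\varphi_s$ is right multiplication by $e^{sH}$, so in a left invariant frame its differential is $\Ad(e^{-sH})$ acting on $\fa\oplus\fn$. In a basis independent of $s\ge0$ this map is diagonal, with $r$ entries equal to $1$ and the others at most $e^{-\kappa s}$. Hence there is $C_0$, depending only on $S$ and $H$, with
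\begin{equation}\label{jacobian}
\Vert\textstyle\bigwedge^{r+1}d\varphi_s\Vert\le C_0e^{-\kappa s}\qquad(s\ge0).
\end{equation}

We now pass to the manifold $Q=\Phi\bs S$, which contains the torus $T=\Phi\bs F$, and keep the names $h:T\to Q$ and $\varphi_s:Q\to Q$ for the induced maps. Let $\pi:Q\to T$ be the nearest point projection and $\nu$ the volume form of $T$. Choose a smooth function $\chi$ on $Q$ which equals $1$ near $T$ and vanishes at distance at least $1$ from $T$. The $r$-form $\omega=\chi\,\pi^*\nu$ has compact support and does not depend on $h$. Consider
$$I(s)=\int_T(\varphi_s\circ h)^*\omega.$$
The image of $\varphi_{D-1}\circ h$ is at distance at least $1$ from $T$, so $I(D-1)=0$. For large $s_1$ the image of $\varphi_{s_1}\circ h$ lies in $\{\chi=1\}$. Moreover $\pi\circ\varphi_{s_1}\circ h$ lifts to a $\Phi$-equivariant map $F\to F$, so it is linearly homotopic to the identity. Thus $I(s_1)=\vol(T)$.

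Apply Stokes' theorem to
$$\Psi:[D-1,s_1]\times T\to Q,\qquad\Psi(s,x)=\varphi_s(h(x)).$$
The partial derivatives of $\Psi$ are the images under $d\varphi_s$ of the unit vector generating the flow and of $r$ vectors of length at most $L$. By \eqref{jacobian},
$$\vol(T)=\Big|\int\Psi^*d\omega\Big|\le\Vert d\omega\Vert_\infty\,\vol(T)\,L^r\int_{D-1}^\infty C_0e^{-\kappa s}\,ds.$$
The last integral equals $C_0\kappa^{-1}e^{\kappa}e^{-\kappa D}$, and the claim follows.
\end{proof}

\section{Thin tori are cheap to push}\label{sec:push}
We show next that a thin torus can be made exponentially thinner at linear cost.

\begin{prop}\label{push}
Let $f:F\to S$ be continuous and $\Phi$-equivariant, with $f(x)$ thin for every $x$. Then there are $C>0$ and smooth $\Phi$-equivariant maps $h_t:F\to S$, for $t\ge1$, such that
\begin{enumerate}
\item $h_t$ is $Ct$-Lipschitz, and
\item for each $x\in F$ there is $\gamma\in\Gamma\setminus\{\Id\}$ with $|\gamma|_{h_t(x)}\le Ce^{-\kappa t}$.
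\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{sigma} and the compactness of $T=\Phi\bs F$, there are open balls $U_1,\dots,U_m\subset F$, with centers $x_1,\dots,x_m$, which embed in $T$, cover $T$, and satisfy
$$\Sigma(f(x))\subset\Sigma(f(x_j))\qquad\text{for }x\in U_j.$$
Lift a smooth partition of unity of $T$ subordinate to this cover to functions $\lambda_j$ on $F$ with compact support in $U_j$. Again by Lemma \ref{sigma}, choose $g_j\in G$ with $\Sigma(f(x_j))\subset g_jNg_j^{-1}$. For $i=(\phi,j)\in\Phi\times\{1,\dots,m\}$ set
$$\lambda_i=\lambda_j\circ\phi^{-1},\qquad p_i(t)=\phi g_je^{tH}o.$$
The $\lambda_i$ form a locally finite partition of unity on $F$. Let $h_t(x)$ be the center of mass of the points $p_i(t)$ with weights $\lambda_i(x)$. The map $h_t$ is smooth and $\Phi$-equivariant.

Let $i=(\phi,j)$ be active at $x$. Then $\phi^{-1}x$ lies in the bounded set $U_j$. For each $\gamma\in\Sigma(f(x))$, the element $\phi^{-1}\gamma\phi$ therefore lies in $\Sigma(f(x_j))$, a finite subset of $g_jNg_j^{-1}$. From this and \eqref{contract} we obtain a constant $C_1$, independent of $x$, $i$ and $t$, with
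$$d(x,p_i(t))\le t+C_1\qquad\text{and}\qquad|\gamma|_{p_i(t)}\le C_1e^{-\kappa t}\quad\text{for all }\gamma\in\Sigma(f(x)).$$
Both inequalities describe closed convex sets, the second by Lemma \ref{size}(1). By Lemma \ref{center} they remain true with $h_t(x)$ in place of $p_i(t)$.

Since $\Sigma(f(x))$ is not empty, the second inequality proves (2). The first gives $d(h_t(x),p_i(t))\le2(t+C_1)$ for every $i$ active at $x$, so that
$$\Vert(dh_t)_x\Vert\le2(t+C_1)\sum_i\Vert(d\lambda_i)_x\Vert$$
by Lemma \ref{center}. The sum is a continuous $\Phi$-invariant function of $x$, and is hence bounded. This proves (1).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
It remains to play the two propositions against each other.

\begin{proof}[Proof of Theorem \ref{discrete}]
Suppose that some continuous $\Phi$-equivariant map $F\to S$ takes only thin values, and let $C$ and $h_t$ be given by Proposition \ref{push}. As $\Phi\subset\Gamma$ acts cocompactly on $F$, Lemma \ref{size}(3) provides $\delta>0$ with $|\gamma|_z\ge\delta$ for all $z\in F$ and all $\gamma\in\Gamma\setminus\{\Id\}$. For $x,z\in F$ we then get from Proposition \ref{push}(2) and Lemma \ref{size}(2) that
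$$\delta\le e^{b\,d(h_t(x),z)}\,Ce^{-\kappa t}.$$
So $d(h_t(F),F)\ge b^{-1}(\kappa t-\log(C/\delta))$. For large $t$, Proposition \ref{far} yields
$$(Ct)^r\ge c\,(\delta/C)^{\kappa/b}\,e^{\kappa^2t/b},$$
which fails as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $M=\Gamma'\bs S$. The group $\Gamma=\Gamma'\cap G$ has finite index in $\Gamma'$ and is a lattice in $G$. Apply the Kazhdan--Margulis theorem with $W=\{g\in G:\Vert g-\Id\Vert\le\epsilon\}$. It shows that the points of $S$ which are not thin for $\Gamma$ project into a compact subset of $\Gamma\bs S$, and hence into a compact subset $M_0$ of $M$.

Let $\iota:F_0\to M$ be a periodic maximal flat and $\psi:F_0\to M$ a homotopic map. A lift of $\iota$ identifies the universal cover of $F_0$ with a maximal flat $F\subset S$, and $\pi_1(F_0)$ with a subgroup of $\Gamma'$ acting freely and cocompactly on $F$. By Bieberbach's theorem, $\pi_1(F_0)$ has a finite index subgroup $\Phi$ which acts by translations and lies in $\Gamma$. Lifting the homotopy, we obtain a $\Phi$-equivariant lift $f:F\to S$ of $\psi$. By Theorem \ref{discrete} some point of $f(F)$ is not thin. Hence $\psi(F_0)$ meets $M_0$.
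\end{proof}

\section{Remarks}\label{sec:final}
The maximality of $F$ enters through \eqref{jacobian}: the flow has only $r$ directions which it does not contract, whereas the track of the torus has dimension $r+1$. The hypothesis is necessary, since a non-compact $M$ has peripheral periodic flats of dimension $r-1$ \cite[Proposition 1.3]{PS}.

Finite volume enters only through the Kazhdan--Margulis theorem, and in the basic examples that theorem is elementary. Suppose that the lattice $\Gamma$ preserves a full $\BZ$-lattice in $\fg$, as does the image of $\SL_n\BZ$. Because the volume is finite, $g^{-1}\Gamma g$ has non-trivial elements near the identity once $\Gamma g$ is far out in $\Gamma\bs G$. The characteristic polynomial of such an element has integer coefficients and is close to $(X-1)^{\dim\fg}$. The two polynomials are then equal, so the element is unipotent.

Finally, Theorem \ref{discrete} allows $\Gamma$ to have torsion, so it applies directly to orbifolds. On the other hand, periodicity is used in both propositions, and we do not recover the results of \cite{ST} on arbitrary maximal flats.

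\end{document}
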